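\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts}

\newcommand{\C}{{\mathbb C}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Pp}{{\mathbb P}}
\newcommand{\F}{{\mathcal F}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator*{\Res}{Res}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{problem}[equation]{Problem}
\newtheorem*{definition*}{Definition}
\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem*{theoremD}{Theorem D}

\theoremstyle{definition}
\newtheorem{example}[equation]{Example}

\begin{document}

\title[Spectral hypersurfaces and reducing subspaces]
{Spectral hypersurfaces and reducing subspaces of self-adjoint tuples}
\author{Claude}
\date{Autonomous unpublished manuscript}

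\begin{abstract}
We study when an algebraic hypersurface in the joint spectrum of bounded
self-adjoint operators $A_1,\dots,A_n$ comes from a common reducing
subspace. If the hypersurface exhausts the spectrum near finitely many
isolated eigenvalues of $A_1$, this happens exactly when it persists
after the single operator $A_1^2$ is adjoined. We determine when the two
pairs $(A,B)$ and $(A^{-1},B)$ suffice instead, and answer a question of
Stessin and Tchernev in the negative. With no assumption on its position
in the spectrum, a reduced hypersurface of degree $k$ comes from a
$k$-dimensional representation exactly when it persists after all words
of length at most $8k$ are adjoined. Words of length at most $k/2$ do
not suffice.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=(A_1,\dots,A_n)$ be a tuple of bounded operators on a Hilbert
space $H$, and put $A(x)=x_1A_1+\dots+x_nA_n$. The \emph{joint spectrum}
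of the tuple, introduced by Yang \cite{Y}, is
\[
\Sigma(A)=\{[w:x]\in\C\Pp^n:\ wI-A(x)\text{ is not invertible}\}.
\]
Its part in the chart $w=1$ is the proper joint spectrum $\sigma_p(A)$
of \cite{ST}. From now on $A_1,\dots,A_n$ are self-adjoint. A
hypersurface is a homogeneous polynomial up to a scalar, so its
components carry multiplicities. It is \emph{reduced} if they all equal
one. A $k$-dimensional common reducing subspace $M$ places in
$\Sigma(A)$ the hypersurface $\det\bigl((wI-A(x))|_M\bigr)=0$ of degree
$k$, and we say that $M$ \emph{represents} this hypersurface.

Not every hypersurface in $\Sigma(A)$ arises in this way. Stessin and
Tchernev \cite{ST} gave a $3\times3$ example, and Laffey \cite{La}
showed that even a repeated factor of the determinant does not force a
decomposition. One therefore looks for auxiliary operators whose joint
spectra detect the hypersurfaces that are represented.

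For a line through an isolated eigenvalue, it is shown in \cite{ST} that
the spectra of $(A_1,A_2)$ and $(A_1^{-1},A_2)$ are enough, after a shift
that makes $A_1$ invertible. For a curve of degree $k$, the main result
\cite[Theorem~B]{ST} uses the spectra of $(\wedge^kA_1,\wedge^kA_2)$ and
$(\wedge^kA_1^{-1},\wedge^kA_2)$. It assumes that both operators are
compact perturbations of scalars, and that a certain eigenvalue of
$\wedge^kA_1$ is simple and isolated. Problem~9.2 of \cite{ST} asks
whether the exterior powers can be dropped.

Later work replaces exterior powers by elements of the algebra generated
by the tuple. Stessin and Yang \cite{SY1} use spectral projections of
matrices, written as polynomials whose degrees depend on the whole
spectrum. They also describe an earlier criterion of Stessin for
components of finite multiplicity. For matrices whose determinant is a
power of a polynomial of degree $k$, Stessin \cite{S} tests the
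splitting into equal $k\times k$ blocks with products whose degree in
the generators is of order $k^2$. In \cite{SY2} the irreducibility of a
matrix tuple is characterized through the determinants of its
extensions. A different route, with matrix variables, is taken by Klep
and Vol\v{c}i\v{c} \cite{KV}. Our aim is to find how little has to be
adjoined, for arbitrary bounded self-adjoint tuples.

We start with the setting of \cite{ST}. Let $L$ be a nonempty finite set
of isolated points of $\sigma(A_1)$ of finite multiplicity. Let $H_L$ be
the sum of their eigenspaces, and $k=\dim H_L$. For $x$ close to
$(1,0,\dots,0)$ the operator $A(x)$ has exactly $k$ eigenvalues close to
$L$, counted with multiplicity. Let $\chi_L(w,x)$ be the monic
polynomial in $w$ with these roots. It is analytic in $x$.

\begin{definition*}
The set $L$ is \emph{algebraic} for the tuple $A$ if $\chi_L$ is a
polynomial in $(w,x)$, necessarily homogeneous of degree $k$.
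\end{definition*}

Geometrically, this says that some hypersurface of degree $k$ coincides
with $\Sigma(A)$, multiplicities included, near each of the points
$p_\lambda=[\lambda:1:0:\dots:0]$, $\lambda\in L$. This is the situation
of \cite[Theorem~B]{ST}. For matrices, every factorization of the
determinant into two coprime factors comes from such a set $L$ after a
generic real change of coordinates.

\begin{theoremA}
Let $f$ be a continuous real function on $\sigma(A_1)$ whose graph has
no three collinear points; for example $f(t)=t^2$, or $f(t)=1/t$ when
$A_1$ is invertible. The following are equivalent:
\begin{itemize}
\item[(1)] $H_L$ reduces $A_1,\dots,A_n$;
\item[(2)] $L$ is algebraic for $(A_1,\dots,A_n,f(A_1))$;
\item[(3)] $L$ is algebraic for $(A_1,A_i,f(A_1))$ for each $i\ge2$.
\end{itemize}
\end{theoremA}

Thus one quadratic operator replaces the exterior powers in every
degree, and neither compactness nor general position is needed. For a
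line and $f(t)=1/t$, a three-variable criterion of this kind appears in
\cite[Section~4]{ST}.

The question in \cite[Problem~9.2]{ST} is whether two plane sections of
the surface in (3) already suffice. Let $A$ be a single invertible
self-adjoint operator, and let $L\subset\sigma(A)$ be as above. We say
that a self-adjoint operator $B$ \emph{passes the inverse test} if $L$
is algebraic for $(A,B)$, the set $L^{-1}$ is algebraic for
$(A^{-1},B)$, and the two curves meet the coordinate axis of $B$ in the
same points with the same multiplicities. This clearly holds if $H_L$
reduces $B$. Call $L$ \emph{consecutive} if $\sigma(A)\setminus L$ lies
in one of the arcs into which $L$ cuts the circle $\R\cup\{\infty\}$.

\begin{theoremB}
\begin{itemize}
\item[(1)] If $L$ is consecutive, then $H_L$ reduces every $B$ that
passes the inverse test.
\item[(2)] If $L$ is not consecutive and the eigenvalues of $A$ are
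dense in $\sigma(A)$, then some $B$ of rank four passes the inverse
test although $H_L$ does not reduce it.
\end{itemize}
\end{theoremB}

The density condition holds for all operators in \cite[Theorem~B]{ST}.
Part (2) produces an irreducible $4\times4$ pair that answers
\cite[Problem~9.2]{ST} in the negative. We also give such a pair in
which both matrices have simple spectrum.

Our last criterion drops the remaining assumptions. The hypersurface may
be embedded in continuous spectrum, or may be only a part of a multiple
component. Let $A^{(d)}$ be the tuple of all words of length $1,\dots,d$
in $A_1,\dots,A_n$. Then $\Sigma(A)$ is a linear section of
$\Sigma(A^{(d)})$. We say that $\widetilde\Gamma$ \emph{extends}
$\Gamma$ if the polynomial of $\widetilde\Gamma$ restricts to that of
$\Gamma$. Write $C^*(A)$ for the unital $C^*$-algebra of the tuple.

\begin{theoremC}
Let $A$ be any tuple of bounded self-adjoint operators. Let
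$\Gamma\subset\C\Pp^n$ be a hypersurface of degree $k$ whose components
have multiplicity at most $m$, and let
\[
d\ge 8k\log_2(2m).
\]
(For reduced $\Gamma$ this reads $d\ge8k$.) The following are
equivalent:
\begin{itemize}
\item[(1)] $\Gamma$ is defined by $\det\bigl(wI-\pi(A(x))\bigr)$ for
some unital $*$-representation $\pi$ of $C^*(A)$ on $\C^k$;
\item[(2)] $\Gamma$ extends to a hypersurface of degree $k$ that is
contained, as a set, in $\Sigma(A^{(d)})$.
\end{itemize}
Suppose that $\Gamma$ is reduced and that each of its components
contains a point $p_\lambda$, with $\lambda$ an isolated eigenvalue of
$A_1$ of finite multiplicity. Then (1) and (2) are also equivalent to
\begin{itemize}
\item[(3)] $\Gamma$ is represented by a common reducing subspace.
\end{itemize}
If $\dim H<\infty$ and $\Gamma$ is arbitrary, then (3) holds if and only
if $\Gamma$ extends to a hypersurface of degree $k$ whose polynomial
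divides the determinant of the pencil of $A^{(d)}$.
\end{theoremC}

The bound depends neither on $n$ nor on $\dim H$. Representations cannot
be avoided in (1), since multiplication by $t$ on $L^2[0,1]$ has no
eigenvector. For reduced hypersurfaces the order of the bound is
optimal.

\begin{theoremD}
For every $k\ge2$ there are an irreducible pair $A$ of self-adjoint
$k^2\times k^2$ matrices and a reduced irreducible curve
$\Gamma\subset\Sigma(A)$ of degree $k$ such that condition (2) of
Theorem~C holds for all $1\le d\le k/2$.
\end{theoremD}

Theorem~C can be read as a truncated version, in degree $k$, of the
Gleason--Kahane--\.Zelazko theorem \cite{Gl,KZ}. For multiplicative
forms defined on a whole algebra, the passage to a representation
belongs to the theory of pseudocharacters and determinants
\cite{Pr,Ch}; the point here is that only short words are available. The
rank reduction in Section~\ref{S:construction} is modeled on Shitov's
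estimate \cite{Sh} for the length of a matrix algebra.

The paper is organized as follows. Section~\ref{S:second} records a
perturbation formula. Theorems~A and~B are proved in
Sections~\ref{S:one} and~\ref{S:inverse}, and Section~\ref{S:circle}
contains the example with simple spectra. Sections~\ref{S:words}
and~\ref{S:construction} prove Theorem~C, and Section~\ref{S:short}
proves Theorem~D. Section~\ref{S:remarks} states what remains open.

\section{Second order terms}\label{S:second}

Let $A$ and $B$ be self-adjoint operators, and let $E$ be the spectral
measure of $A$. For an isolated eigenvalue $\lambda$ of finite
multiplicity, put $P_\lambda=E(\{\lambda\})$ and
\[
\mu_\lambda(S)=\|E(S)BP_\lambda\|_2^2,
\]
where $\|\cdot\|_2$ is the Hilbert--Schmidt norm. This is a finite
positive measure, and
\begin{equation}\label{reduce}
H_L\text{ reduces }B\iff
\mu_\lambda(\sigma(A)\setminus L)=0\text{ for all }\lambda\in L.
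\end{equation}
The next lemma is standard perturbation theory. It is the trace form of
the second order relations in \cite{ST}.

\begin{lemma}\label{second}
Let $\theta_i(y)$ be the eigenvalues of $A+yB$ close to $\lambda$. The
coefficients of $y^2$ in $\sum_i\theta_i(y)$ and in
$\sum_i\theta_i(y)^2$ are, respectively,
\[
\int_{\nu\ne\lambda}\frac{d\mu_\lambda(\nu)}{\lambda-\nu}
\qquad\text{and}\qquad
\mu_\lambda(\{\lambda\})+
\int_{\nu\ne\lambda}\frac{2\lambda\,d\mu_\lambda(\nu)}{\lambda-\nu}.
\]
\end{lemma}

\begin{proof}
By Rellich's theorem \cite[Chapter~VII]{Ka}, for small real $y$ the
eigenvalues $\theta_i(y)$ and orthonormal eigenvectors $u_i(y)$ can be
chosen analytic in $y$. Differentiating $(A+yB-\theta_i)u_i=0$ at $y=0$
gives $(\lambda-A)u_i'=(B-\theta_i')u_i$. Hence
$P_\lambda Bu_i=\theta_i'u_i$ and
$(\lambda-A)u_i'=(I-P_\lambda)Bu_i$. Differentiating again and pairing
with $u_i$ gives
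\[
\frac{\theta_i''}2=\langle u_i',(I-P_\lambda)Bu_i\rangle
=\int_{\nu\ne\lambda}\frac{d\|E(\nu)Bu_i\|^2}{\lambda-\nu}.
\]
Now sum over $i$, and note that
$\sum_i(\theta_i')^2=\mu_\lambda(\{\lambda\})$.
\end{proof}

\section{One additional operator}\label{S:one}

\begin{proof}[Proof of Theorem A]
If (1) holds, then $\chi_L$ for the enlarged tuple is the determinant of
its pencil on $H_L$, which gives (2). Setting variables equal to zero
gives (3).

Assume (3). Write $A=A_1$, $B=A_i$, and fix $\lambda\in L$. By the
hypothesis on $f$, the slope
\[
\kappa(\nu)=\frac{f(\lambda)-f(\nu)}{\lambda-\nu}
\]
is continuous and injective on the compact set
$\sigma(A)\setminus\{\lambda\}$. Put $w_\nu=u\nu+f(\nu)$, so that
$w_\lambda-w_\nu=(\lambda-\nu)(u+\kappa(\nu))$. For large real $u$, the
number $w_\lambda$ is an isolated eigenvalue of $uA+f(A)$ with
eigenprojection $P_\lambda$. Let $c(u)$ be the coefficient of $y^2$ in
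the sum of the eigenvalues of $uA+f(A)+yB$ close to $w_\lambda$.
Lemma~\ref{second} gives
\begin{equation}\label{cauchy}
c(u)=\int_{\nu\ne\lambda}
\frac{d\mu_\lambda(\nu)}{(\lambda-\nu)(u+\kappa(\nu))}.
\end{equation}

By (3) and homogeneity, the same eigenvalues are the roots close to
$w_\lambda$ of a polynomial $R=R_0+yR_1+y^2R_2+\cdots$. Here
$R_j\in\C[w,u]$ and $R_0=\prod_{\nu\in L}(w-w_\nu)^{m_\nu}$, where
$m_\nu$ is the multiplicity of $\nu$. The sum of these roots is
\[
m_\lambda w_\lambda-\frac1{2\pi i}\oint\log(R/R_0)\,dw,
\]
the integral being taken over a small circle about $w_\lambda$.
Therefore
\[
c(u)=-\Res_{w=w_\lambda}
\left(\frac{R_2}{R_0}-\frac{R_1^2}{2R_0^2}\right).
\]
This is a polynomial in $u$ divided by a product of powers of the
differences $w_\lambda-w_\nu$, $\nu\in L\setminus\{\lambda\}$. So $c$ is
rational, with poles only at the points $-\kappa(\nu)$,
$\nu\in L\setminus\{\lambda\}$.

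By analytic continuation, \eqref{cauchy} holds for all nonreal $u$. Its
right side is the Cauchy transform of the image under $-\kappa$ of the
real measure $d\mu_\lambda(\nu)/(\lambda-\nu)$. By the Stieltjes
inversion formula, this image is carried by the poles of $c$. Since
$\kappa$ is injective, $\mu_\lambda(\sigma(A)\setminus L)=0$, and
\eqref{reduce} gives (1).
\end{proof}

\section{The inverse test}\label{S:inverse}

\begin{proof}[Proof of Theorem B]
(1) Let $B$ pass the test, and let $P$ be the projection onto $H_L$.
For a function $g(\lambda,\nu)$ put
\[
[g]=\sum_{\lambda\in L}\int_{\sigma(A)\setminus L}
\frac{g(\lambda,\nu)}{\lambda-\nu}\,d\mu_\lambda(\nu).
\]
Since $\chi_L(w,x,y)$ is a homogeneous polynomial, the sum of its roots
in $w$ is a linear form in $(x,y)$, and the sum of their squares is a
quadratic form. The coefficient $\beta$ of $y^2$ in the latter is
determined by $\chi_L(w,0,1)$. So it is the same for $(A,B)$ and for
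$(A^{-1},B)$.

Sum the formulas of Lemma~\ref{second} over $\lambda\in L$. For
$\lambda,\nu\in L$ we have
$\mu_\lambda(\{\nu\})=\mu_\nu(\{\lambda\})$. Hence the terms with
$\nu\in L$ cancel in the first sum and add up to $\|PBP\|_2^2$ in the
second. For the pair $(A,B)$ we obtain
\[
[1]=0,\qquad \|PBP\|_2^2+2[\lambda]=\beta,
\]
and for the pair $(A^{-1},B)$ we obtain
\[
[\lambda\nu]=0,\qquad \|PBP\|_2^2-2[\nu]=\beta.
\]
Thus $[\lambda+\nu]=0$, and so $[(\lambda-q)(\nu-q)]=0$ for every real
$q$.

Choose $q$ in the arc that contains $\sigma(A)\setminus L$, so close to
an endpoint that it separates this endpoint from $\sigma(A)\setminus L$.
The map $t\mapsto(t-q)^{-1}$ then sends all of $L$ to one side of the
image of $\sigma(A)\setminus L$. Hence
\[
\frac{(\lambda-q)(\nu-q)}{\lambda-\nu}
=\frac1{(\nu-q)^{-1}-(\lambda-q)^{-1}}
\]
is nonzero and of constant sign for $\lambda\in L$ and
$\nu\in\sigma(A)\setminus L$. Now \eqref{reduce} applies.

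(2) Two different arcs contain points of $\sigma(A)$, and hence
eigenvalues $\nu_1$ and $\nu_2$. Let $\lambda_1,\lambda_2\in L$ be the
endpoints of the first arc. These four points alternate on the circle,
so the cross-ratio
\[
t=\frac{(\lambda_1-\nu_1)(\lambda_2-\nu_2)}
{(\lambda_1-\lambda_2)(\nu_1-\nu_2)}
\]
lies in $(0,1)$. On the span of unit eigenvectors for
$\lambda_1,\lambda_2,\nu_1,\nu_2$, in this order, put
\begin{equation}\label{rankfour}
B=\begin{pmatrix}0&U\\U^*&0\end{pmatrix},\qquad
U=\begin{pmatrix}\sqrt t&\sqrt{1-t}\\-\sqrt{1-t}&\sqrt t\end{pmatrix}.
\end{equation}
Put $B=0$ on the orthogonal complement. Write $a_i=w-\lambda_ix$ and
$b_i=w-\nu_ix$. On this span, $\det(wI-xA-yB)$ equals
\[
a_1a_2b_1b_2
-y^2\bigl(t(a_1b_1+a_2b_2)+(1-t)(a_1b_2+a_2b_1)\bigr)+y^4.
\]
The definition of $t$ gives $t(a_1-a_2)(b_1-b_2)=(a_1-b_1)(a_2-b_2)$.
So the bracket is $a_1a_2+b_1b_2$, and the determinant is
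\[
(a_1a_2-y^2)(b_1b_2-y^2).
\]
Therefore $\chi_L$ is $a_1a_2-y^2$ times $k-2$ factors of the form
$w-\lambda x$, and $\chi_L(w,0,1)=(w^2-1)w^{k-2}$. Inversion preserves
the cross-ratio, so the same computation applies to $(A^{-1},B)$. Thus
$B$ passes the test, and it does not leave $H_L$ invariant.
\end{proof}

\begin{example}
Take $A=\diag(1,3,2,4)$, $L=\{1,3\}$, and $B$ as in \eqref{rankfour}
with $t=1/4$. The proper spectra of $(A,B)$ and $(A^{-1},B)$ contain the
conics
\[
(1-x)(1-3x)=y^2\qquad\text{and}\qquad(1-x)(1-x/3)=y^2,
\]
respectively. These have reciprocal $x$-intercepts and equal
$y$-intercepts. The diagonal entries of $A$ are distinct and the graph
of $B$ is a $4$-cycle, so the pair is irreducible. This is a
counterexample to the statement proposed in \cite[Problem~9.2]{ST}.
\end{example}

\section{Example: a circle and simple spectra}\label{S:circle}

In the last example the eigenvalues of $B$ are double. The failure does
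not depend on this. On $\C^7$, with standard basis $u_1,\dots,u_7$, let
\[
A=\begin{pmatrix}0&1\\1&0\end{pmatrix}\oplus
\begin{pmatrix}0&2\\2&0\end{pmatrix}\oplus
\frac12\begin{pmatrix}0&1&0\\1&0&\sqrt6\\0&\sqrt6&4\end{pmatrix},
\]
\[
B=\begin{pmatrix}0&C\\C^*&0\end{pmatrix},\qquad
C=\frac12\begin{pmatrix}0&\sqrt3&0\\-\sqrt3&0&-\sqrt2\\
0&1&0\\2&0&-\sqrt6/4\end{pmatrix}.
\]

\begin{proposition}
The matrix $A$ is invertible, both $A$ and $B$ have simple spectrum
containing $\pm1$, and the circle $x^2+y^2=1$ lies in
$\sigma_p(A,B)\cap\sigma_p(A^{-1},B)$. The pair $(A,B)$ is irreducible.
\end{proposition}

\begin{proof}
The third block of $A$ is a Jacobi matrix. Its characteristic polynomial
$t^3-2t^2-\frac74t+\frac12$ does not vanish at $0,\frac12,\pm1,\pm2$.
The characteristic polynomial of $B$ is
$t(t^2-1)(t^4-\frac{75}{32}t^2+\frac{121}{128})$, and its last factor is
positive at $0$ and negative at $\pm1$. This proves the claims about the
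two spectra.

Put
\begin{align*}
\psi&=\bigl(\sqrt3(1+x^2),\ 2\sqrt3x,\ y^2,\ 0,\ -2xy,\ 2y,\ 0\bigr),\\
\psi'&=\bigl(\sqrt3(1+3x^2),\ 4\sqrt3x,\ y^2,\ 0,\ -2xy,\ 2y,\
-2\sqrt6xy\bigr).
\end{align*}
These vectors are never zero. For $x^2+y^2=1$, multiplication gives
$(xA+yB)\psi=\psi$ and $(xA^{-1}+yB)\psi'=\psi'$.

Let $M$ be a reducing subspace. Passing to $M^\perp$ if necessary, we
may assume that it contains the eigenvector $u_1+u_2$ of $A$. The vector
$\sqrt3B(u_1+u_2)=(I-A)(2A-I)u_5$ is cyclic for the third block of $A$,
so $u_5,u_6,u_7\in M$. Then $2Bu_6=\sqrt3u_1+u_3$ lies in $M$. This
vector is cyclic for the sum of the first two blocks, so $M=\C^7$.
\end{proof}

This pair satisfies every hypothesis of the circle theorem in
\cite[Section~6]{ST} except $\|B\|=1$. So that hypothesis cannot be
omitted, which answers another question from \cite[Section~9]{ST}.

\section{Hypersurfaces in the joint spectrum of words}\label{S:words}

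Let $\F$ be the free unital $*$-algebra on self-adjoint generators
$X_1,\dots,X_n$, and let $\F_d$ be the span of the words of length at
most $d$. Let $\rho$ be the representation with $\rho(X_i)=A_i$. For
self-adjoint $x,y\in\F$ we write $x\le y$ if $\rho(x)\le\rho(y)$. The
letter $C$ denotes positive constants.

The set $\Sigma(A^{(d)})$ consists of the classes of those $x\in\F_d$
for which $\rho(x)$ is not invertible. So a hypersurface inside it is
given by a form of the following kind.

\begin{definition*}
A \emph{spectral form} on $\F_d$ is a homogeneous polynomial $R$ of
degree $k\ge1$ such that $R(1)=1$ and $R(x)\ne0$ whenever $\rho(x)$ is
invertible. The \emph{eigenvalues} of $x\in\F_d$ are the $k$ roots of
$t\mapsto R(t-x)$. Their sum is denoted by $T(x)$.
\end{definition*}

The eigenvalues of $x$ lie in $\sigma(\rho(x))$, and their product is
$R(x)$. The functional $T$ is the derivative of $R$ at $1$, so it is
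linear. Every factor of $R$, suitably normalized, is again a spectral
form. Part (c) below is G{\aa}rding's monotonicity for hyperbolic
polynomials \cite{Ga}.

\begin{lemma}\label{basic}
Let $R$ be a spectral form on $\F_d$.
\begin{itemize}
\item[(a)] If $\deg a+\deg b\le d$, then $R(ab)=R(a)R(b)$ and
$T(ab)=T(ba)$.
\item[(b)] If $g\in\C[t]$ and $\deg g\cdot\deg x\le d$, then the
eigenvalues of $g(x)$ are the images under $g$ of those of $x$.
\item[(c)] If $x\le y$ in $\F_d$, then for each $i$ the $i$-th smallest
eigenvalue of $x$ does not exceed that of $y$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $a\in\F_i$ and $b\in\F_j$, where $i+j\le d$. Both sides of the
first identity are polynomials in $(a,b)$, so we may assume that $a$ and
$b$ are self-adjoint. Then $G(z,w)=R((z-a)(w-b))$ has no zero with both
$z$ and $w$ nonreal. An irreducible factor of $G$ involving both
variables would vanish on the graph of a nonconstant holomorphic
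function. By the open mapping theorem it would then have such a zero.
Hence $G$ is a product of a polynomial in $z$ and a polynomial in $w$.
The coefficients of $w^k$ and $z^k$ in $G$ are $R(z-a)$ and $R(w-b)$, so
$G=R(z-a)R(w-b)$. Put $z=w=0$.

For the second identity, compare the coefficients of $st$ in
$R((1+sa)(1+tb))=R((1+tb)(1+sa))$.

(b) Split $t-g(x)$ into linear factors and use (a).

(c) Put $p=y-x$. By continuity we may assume that $\rho(p)$ is
invertible. If $\im s>0$ and $\im t\le0$, the imaginary part of
$\rho(t-x-sp)$ is negative and invertible, so $R(t-x-sp)\ne0$. Thus the
eigenvalues of $x+sp$ lie in the upper half-plane when $s$ does, and
they are real for real $s$. Off a finite set they are locally analytic
in $s$, so their derivatives on the real axis are nonnegative. The
ordered eigenvalues are continuous, and therefore nondecreasing in $s$.
\end{proof}

Let $\pi$ be an irreducible $*$-representation of $\F$ on $\C^q$, and
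let $\xi\ne0$. Put $J_\xi=\{x\in\F:\pi(x)\xi=0\}$. Choose a basis
$(b_i)$ of $J_\xi\cap\F_q$, and put
\[
c_\xi=\sum_ib_i^*b_i\in\F_{2q}.
\]

\begin{lemma}\label{ideal}
\begin{itemize}
\item[(a)] $\F=\F_{q-1}+J_\xi$ and $J_\xi=\sum_i\F b_i$.
\item[(b)] If $x$ is self-adjoint and is a finite sum of products $u^*v$
with $u,v\in J_\xi$, then $-Cc_\xi\le x\le Cc_\xi$ for some $C$.
\item[(c)] If $c_\xi\eta=0$ in some $*$-representation, then
$\pi(x)\xi\mapsto x\eta$ is a well-defined intertwining map. In
particular, $\ker\pi(c_\xi)=\C\xi$.
\end{itemize}
\end{lemma}

\begin{proof}
The spaces $\pi(\F_j)\xi$ increase strictly until they reach $\C^q$. So
$\pi(\F_{q-1})\xi=\C^q$, which is the first claim of (a). Let
$J'=\sum_i\F b_i$. Then $\F_q\subset\F_{q-1}+J'$, and induction on the
length of a word gives $\F=\F_{q-1}+J'$. Since
$J_\xi\cap\F_{q-1}\subset J'\subset J_\xi$, we get $J_\xi=J'$.

If $u=\sum_iu_ib_i$, then $u^*u\le Cc_\xi$. Together with
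$\pm(u^*v+v^*u)\le u^*u+v^*v$, this gives (b). In (c) every $b_i$
annihilates $\eta$, hence so does $J_\xi$. The last assertion is Schur's
lemma.
\end{proof}

The next result shows that a single zero of $R$ of this kind produces a
whole component.

\begin{proposition}\label{lift}
Let $R$ be a spectral form on $\F_d$, and let $\pi$ and $\xi$ be as
above, with $4q\le d$. If $R(c_\xi)=0$, then $R$ and $\det\pi$ have a
common factor as polynomials on $\F_d$.
\end{proposition}

\begin{proof}
First we show that $R(c_\eta)=0$ for $\eta$ close to $\xi$. Write
$\eta=\pi(a)\xi$, with $a\in\F_{q-1}$ so close to $1$ that
$R(a)R(a^*)\ne0$. Since $J_\eta a\subset J_\xi$, we have
$0\le a^*c_\eta a\le Cc_\xi$. The least eigenvalue of $c_\xi$ is zero.
By Lemma~\ref{basic}(c), so is that of $a^*c_\eta a\in\F_d$. Hence
$R(c_\eta)=0$ by Lemma~\ref{basic}(a).

Fix such an $\eta$, and write $J=J_\eta$ and $c=c_\eta=\sum b_i^*b_i$.
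We claim that $R(x)=0$ for every self-adjoint $x\in J\cap\F_d$. By
Lemma~\ref{ideal}(a),
\[
x=\sum_i(p_i+z_i^*)b_i,\qquad p_i\in\F_{q-1},\quad z_i\in J.
\]
Put $x'=\re\sum_ip_ib_i\in\F_{2q}$. The difference
$x-x'=\re\sum_iz_i^*b_i$ lies in $J$ and between $-Cc$ and $Cc$. In
particular $x'\in J$.

For real $s$ let $y_s=sc+x'\in J\cap\F_{2q}$, and let $r<k$ be the
number of nonzero eigenvalues of $c$. By Lemma~\ref{ideal}(b),
$0\le y_s^2\le C_sc$ for some $C_s$. As $y_s^2\in\F_d$,
Lemma~\ref{basic} shows that $y_s$ has at most $r$ nonzero eigenvalues.
On the other hand $y_s/s\to c$, so for large $s$ it has at least $r$
positive ones. Thus the least eigenvalue of $y_s$ is zero for all large
$s$. Since
\[
y_{s-C}\le sc+x\le y_{s+C},
\]
the same is true of $sc+x$. The polynomial $s\mapsto R(sc+x)$ therefore
vanishes identically, which proves the claim.

Finally, zero is a simple eigenvalue of $\pi(c_\xi)$. So near $c_\xi$
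the equation $\det\pi(x)=0$ defines a smooth real hypersurface in the
self-adjoint part of $\F_d$. For $x$ on it, $\pi(x)$ annihilates a
vector close to $\xi$, and hence $R(x)=0$. The Zariski closure of this
real hypersurface has codimension one in $\F_d$, and both polynomials
vanish on it. So they have a common factor.
\end{proof}

\section{Construction of a representation}\label{S:construction}

\begin{proposition}\label{descent}
Let $R$ be a spectral form of degree $k$ on $\F_d$. Suppose that the
irreducible factors of $R|_{\F_1}$ have multiplicity at most $m$, and
that $d\ge8k\log_2(2m)$. Then there are an irreducible representation
$\pi$ of $C^*(A)$ of dimension $q\le k$ and a vector $\xi\ne0$ such that
$R(c_\xi)=0$.
\end{proposition}

\begin{proof}
The functional $T$ vanishes on $\F_d\cap\ker\rho$, and $T(x)\ge0$ for
$x\ge0$. So it defines a positive functional on the operator system
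$\rho(\F_d)$. By Krein's theorem, this extends to a positive functional
on $C^*(A)$. Let $\Omega$ be the cyclic vector of its GNS
representation, so that $T(x)=\langle x\Omega,\Omega\rangle$ on $\F_d$.
Call $a$ \emph{null} if $a\Omega=0$. For such $a$,
Lemma~\ref{basic}(a) gives
\begin{equation}\label{null}
T(uav)=T(vua)=0\qquad\text{if }\deg u+\deg a+\deg v\le d.
\end{equation}

\emph{Step 1: a projection of least rank.}
Consider the self-adjoint elements $e\in\F_D$ that have the eigenvalue
$1$ with multiplicity $r\ge1$, have no other eigenvalue except $0$, and
satisfy
\begin{equation}\label{budget}
r\le m,\qquad Dr\le k\log_2(2m/r).
\end{equation}
Such elements exist. Indeed, a generic real combination $a$ of
$X_1,\dots,X_n$ has eigenvalues of multiplicity at most $m$. If it has
$s$ distinct eigenvalues, one of them has multiplicity $r\le k/s$. The
corresponding Lagrange polynomial in $a$ has degree $D=s-1$, and
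$Dr\le k$.

Fix such an $e$ with $r$ as small as possible, and put
$j=\lfloor k/r\rfloor$. By \eqref{budget}, $D\le d/8$; also $j\le d/8$.
Lemma~\ref{basic}(b) gives $T((e^2-e)^2)=0$, so $e^2-e$ is null.

\emph{Step 2: there is a linear functional $\omega$ on $\F_{2j}$ such
that $exe-\omega(x)e$ is always null.}
It is enough to treat $x\ge1$, since these elements span $\F_{2j}$. Put
$y=exe$. Since $e^2\le y\le Ce^2$, the element $y$ has $r$ positive
eigenvalues, and the others are zero. Let $\alpha_1,\dots,\alpha_s$ be
the distinct positive ones, with multiplicities $r_1\le\dots\le r_s$.

For a real polynomial $g=\sum g_it^i$ put
\[
e_g=\sum_ig_i(ex)^ie.
\]
This element is self-adjoint, of degree at most $D+(D+2j)\deg g$. By
\eqref{null}, we may replace $e^2$ by $e$ inside $T$. Thus
$T((ex)^ie)=T(y^i)=\sum_lr_l\alpha_l^i$ for $i\ge1$, and
$T(e)=\sum_lr_l$. Consequently
\begin{equation}\label{moments}
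T(e_g^p)=\sum_{l=1}^sr_l\,g(\alpha_l)^p\qquad(p\ge1),
\end{equation}
provided that $\deg g\ge1$ and $p(2D+2j)\deg g\le d$.

If $s=1$, take $g=t-\alpha_1$ and $p=2$. Then \eqref{moments} shows that
$exe-\alpha_1e$ is null, as required.

Suppose that $s\ge2$. Let $g$ be the polynomial of degree $s-1$ that
equals $1$ at $\alpha_1$ and $0$ at the other $\alpha_l$. Then
$e_g\in\F_{D'}$, where $D'=sD+2(s-1)j$. We have $r_1\le r/s$ and
$2(s-1)/s\le\log_2s$. Hence
\[
D'r_1\le Dr+\frac{2(s-1)}s\,k\le k\log_2\frac{2ms}r
\le k\log_2\frac{2m}{r_1}.
\]
So $(D',r_1)$ satisfies \eqref{budget}, and $8D'\le d$. Since
$4(2D+2j)(s-1)\le8D'$, formula \eqref{moments} applies for $p\le4$. It
gives $T((e_g^2-e_g)^2)=0$ and $T(e_g)=r_1$. The eigenvalues of $e_g$
are real, so they are $1$, with multiplicity $r_1$, and $0$. This
contradicts the minimality of $r$.

\emph{Step 3: a finite-dimensional invariant subspace.}
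Put $\xi=e\Omega$, so that $\|\xi\|^2=r$. Choose
$v_1,\dots,v_q\in\F_j$ such that the vectors $v_a\xi$ form an orthogonal
basis of $M=\F_j\xi$ and $\|v_a\xi\|^2=r$. Then
$\omega(v_a^*v_b)=\delta_{ab}$. Let $\Pi=\sum_av_aev_a^*$. Since
$2D+4j\le d$, Step~2 and \eqref{null} give
\[
T(\Pi)=\sum_aT(ev_a^*v_ae)=qr,\qquad
T(\Pi^2)=\sum_{a,b}T\bigl(v_a(ev_a^*v_be)v_b^*\bigr)=qr.
\]
Hence $0\le T((1-\Pi)^2)=k-qr$, that is, $q\le j$. The $j+1$ nonzero
spaces $\F_0\xi\subset\dots\subset\F_j\xi$ therefore cannot all be
distinct, so $M$ is invariant.

Let $\pi$ be the representation on $M$. For $v\in\F_j$ we have
$\pi(e)v\xi=\omega(v)\xi$, and $\pi(e)\xi=\xi$. So $\pi(e)$ is the rank
one projection onto the cyclic vector $\xi$, and $\pi$ is irreducible.

\emph{Step 4: $R(c_\xi)=0$.}
Write $c=c_\xi$. The element $ece\in\F_d$ is positive, and
$T(ece)=\langle c\xi,\xi\rangle=0$. So all its eigenvalues vanish. For
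$\epsilon>0$,
\[
0\le(e+\epsilon)c(e+\epsilon)\le2ece+C\epsilon^2.
\]
Lemma~\ref{basic}(a) and (c) now give
\[
0\le R(c)(1+\epsilon)^{2r}\epsilon^{2(k-r)}\le(C\epsilon^2)^k.
\]
Let $\epsilon\to0$.
\end{proof}

\begin{proof}[Proof of Theorem C]
If (1) holds, then $\det\pi$ is a spectral form on $\F_d$ extending the
polynomial of $\Gamma$. This is (2).

Conversely, let $R$ be the spectral form given by (2), and let $R'$ be a
normalized irreducible factor of it, of degree $k'$.
Propositions~\ref{descent} and~\ref{lift} apply to $R'$. They give an
irreducible representation $\pi'$ of $C^*(A)$, of dimension at most
$k'$, such that $R'$ divides $\det\pi'$. Comparing degrees, we get
\begin{equation}\label{factor}
R'=\det\pi'\quad\text{on }\F_d.
\end{equation}
The direct sum of these representations over all factors, with
repetitions, satisfies (1).

Clearly (3) implies (1). Assume (1), with $\Gamma$ as in the second part
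of the theorem. Since $\Gamma$ is reduced, the irreducible summands of
$\pi$ are pairwise inequivalent. It is therefore enough to realize each
summand $\pi'$ on a reducing subspace of $H$, as these subspaces are
then orthogonal.

By hypothesis, $\pi'(A_1)\xi=\lambda\xi$ for some $\xi\ne0$ and some
isolated eigenvalue $\lambda$ of $A_1$ of finite multiplicity. Put
$c=c_\xi+(X_1-\lambda)^2$. The operator $\rho(c)$ is not invertible,
because $\pi'(c)\xi=0$. It is invertible modulo compact operators,
because it dominates $(A_1-\lambda I)^2$. So it annihilates a vector
$\eta\ne0$, and then $\rho(c_\xi)\eta=0$. By Lemma~\ref{ideal}(c),
$\eta$ generates a copy of $\pi'$. This proves (3).

Finally, let $\dim H<\infty$. If $M$ represents $\Gamma$, then
$\det(\rho|_M)$ divides $\det\rho$ on $\F_d$. Conversely, let $R$ extend
the polynomial of $\Gamma$ and divide $\det\rho$. Every irreducible
representation of $C^*(A)$ occurs in $H$. So by \eqref{factor}, an
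irreducible factor $R'$ equals $\det(\rho|_M)$ for some reducing
subspace $M$. Then $R/R'$ divides $\det(\rho|_{M^\perp})$, and induction
on $k$ gives (3).
\end{proof}

\section{Short words do not suffice}\label{S:short}

\begin{proof}[Proof of Theorem D]
Let $f_1,\dots,f_k$ be the standard basis of $\C^k$. Let $S$ be the
matrix with ones next to the diagonal and zeros elsewhere, and let $Q$
be the projection onto $\C f_1$. Define $\pi(X_1)=S$ and $\pi(X_2)=Q$.
Then
\[
\det(wI-xS-yQ)=h_k(w,x)-y\,h_{k-1}(w,x),
\]
where $h_k$ and $h_{k-1}$ are the homogenized characteristic polynomials
of $S$ and of $S$ without its first row and column. These are coprime.
So the determinant is irreducible, and $\pi(\F)$ is the full matrix
algebra. Let $\Gamma$ be the curve it defines. On $\C^k\otimes\C^k$ put
\[
A_1=S\otimes I,\qquad A_2=Q\otimes I+vv^*,\qquad
v=\sum_if_i\otimes f_i.
\]

Let $d\le k/2$, and suppose that $\pi(a)\xi=0$ with $a\in\F_d$ and
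$\xi\ne0$. The space $\pi(\F_{d-1})\xi$ is spanned by the vectors
$S^i\xi$ with $i<d$ and $S^if_1$ with $i<d-1$. Its dimension is at most
$2d-1<k$. So there is $\eta\ne0$ such that
$\pi(\F_{d-1})\xi\otimes\eta$ is orthogonal to $v$. By induction on
length, $\rho(u)(\xi\otimes\eta)=\pi(u)\xi\otimes\eta$ for every word
$u$ of length at most $d$. Hence $\rho(a)(\xi\otimes\eta)=0$. Thus
$\det\pi$ is a spectral form on $\F_d$, which is condition (2).

It remains to prove irreducibility. The plane spanned by $v$ and
$f_1\otimes f_1$ reduces $A_2$, and on its complement $A_2$ is a
projection. The largest eigenvalue of $A_2$ is at least $k$. It is
simple, with an eigenvector of the form $z=v+\alpha f_1\otimes f_1$.

Let $M$ be a reducing subspace. Passing to $M^\perp$ if necessary, we
may assume that $z\in M$. Then $M$ contains $A_2A_1z=f_1\otimes f_2$.
It therefore contains $\C^k\otimes f_2$, and hence
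$A_2(f_2\otimes f_2)=v$. So $M$ is invariant under
$Q\otimes I=A_2-vv^*$, and $M\supset(\pi(\F)\otimes I)v=\C^k\otimes\C^k$.
\end{proof}

\section{Concluding remarks}\label{S:remarks}

By Theorems~C and~D, the least word length that works for all tuples and
all reduced hypersurfaces of degree $k\ge2$ lies between $k/2$ and $8k$.
We have not determined the constant. Theorem~A shows that length two is
enough when the hypersurface exhausts the spectrum near its isolated
intercepts, so the growth with $k$ is caused entirely by hypersurfaces
that do not.

For hypersurfaces with multiple components, our upper and lower bounds
differ by a factor of order $\log(2m)$, and we have not been able to
remove it. It comes from Step~2 of Proposition~\ref{descent}. A
logarithm arises in the same way in Shitov's bound \cite{Sh} for the
length of a matrix algebra, which is conjectured to be linear
\cite{Pa}; see \cite{Sp} for a recent refinement.

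\begin{problem}
Is there an absolute constant $C$ such that Theorem~C holds for
$d\ge Ck$, whatever the multiplicities of the components of $\Gamma$?
\end{problem}

\end{document}
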